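\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\W}{\mathrm{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bV}{\boldsymbol{V}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\tH}{t_{\mathrm{H}}}
\newcommand{\tN}{t_{\mathrm{N}}}
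\newcommand{\lHT}{\ell_{\mathrm{HT}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Tr}{Tr}

\title{Weak admissibility of exponentially twisted cohomology\\ of arbitrary Hodge--Tate length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu conjectured that the exponentially twisted cohomology of a nondegenerate Laurent polynomial over a finite field is weakly admissible, and proved this for odd $p$ and Hodge--Tate length at most $p-2$. We remove both restrictions for all polynomials whose coefficients avoid finitely many multiplicative relations, which depend only on $p$ and the support. For an arbitrary lift to the Witt vectors, we prove weak admissibility for all but a bounded number of its Teichm\"uller multiples. Exceptions do occur: we construct a lift over $\Z_2$ whose cohomology is not weakly admissible.
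\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The cohomology of a smooth proper scheme over a ring of Witt vectors is weakly admissible in the sense of Fontaine \cite{Fo}. This refines Mazur's inequality between the Newton and Hodge polygons, since it constrains every subspace stable under Frobenius. Adolphson and Sperber \cite{AS89,AS93} proved the analogue of Mazur's inequality for nondegenerate exponential sums on a torus. Their Newton polygon comes from rigid cohomology by work of Li \cite{Li}, and their Hodge polygon comes from the irregular Hodge filtration by work of Yu \cite{Yu}. Liu \cite{Liu} asked whether weak admissibility holds here as well.

Let us fix the setting. For a perfect field $k$ of characteristic $p$, put $O(k)=\W(k)[\pi]$, where $\pi^{p-1}=-p$, and $K(k)=O(k)[1/p]$. We extend the Frobenius $\sigma$ by $\sigma(\pi)=\pi$, and write $[a]$ for the Teichm\"uller lift of $a\in k$. Let $\Delta\subset\mathbb{R}^n$ be an $n$-dimensional lattice polytope containing $0$. Let $f=\sum a_ux^u$ be a Laurent polynomial over $k$ such that $\Delta$ is the convex hull of $0$ and the support of $f$. For a face $\Gamma$ put $f_\Gamma=\sum_{u\in\Gamma}a_ux^u$. One calls $f$ \emph{nondegenerate} if $f_\Gamma$ has no critical point on the torus for every face $\Gamma\not\ni0$.

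By a \emph{lift over $k$} we mean a Laurent polynomial $g$ over $O(k)$, supported in $\Delta$, which reduces to such a nondegenerate $f$. It is \emph{unramified} if its coefficients lie in $\W(k)$. An example is the Teichm\"uller lift $\hat f=\sum[a_u]x^u$. For finite $k$, a lift gives a specialization map
\[
\iota_g:H^n_{\dR}(\mathbb{T}^n_{K(k)},d+\pi\,dg)\longrightarrow H^n_{\rig}(\mathbb{T}^n_k/K(k),f^*\mathcal{L}_\pi),
\]
where $\mathcal{L}_\pi$ is the Dwork isocrystal. The source has the irregular Hodge filtration and the target has a Frobenius. If $\iota_g$ is bijective, we obtain a filtered $\Phi$-module $\bV(g)$ over $K(k)$. As in \cite{Liu}, its weak admissibility is tested on all $K(k)$-subspaces stable under Frobenius.

\begin{conj}[{\cite[Conjecture 0.1]{Liu}}]\label{conj}
Let $k$ be finite, and let $f$ and $\hat f$ be nondegenerate. Then $\iota_{\hat f}$ is bijective and $\bV(\hat f)$ is weakly admissible.
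\end{conj}

Liu proved bijectivity for $p\ne2$. He proved weak admissibility if moreover $\lHT\le p-2$, where the \emph{Hodge--Tate length} $\lHT\le n$ is the distance between the extreme jumps of the filtration \cite[Theorem 0.2]{Liu}. He also asked which other lifts are weakly admissible \cite[\S5]{Liu}. Our main result is as follows. Its first three parts put no condition on $p$, $n$ or $\lHT$.

\begin{thm}\label{thm:main}
Fix $p$ and $\Delta$, and consider lifts over finite fields of characteristic $p$.
\begin{enumerate}
\item Every lift $g$ is nondegenerate, and $\iota_g$ is bijective.
\item For every $\mathsf{A}\subset\Delta\cap\Z^n$ there is a finite set
\[
\mathsf{R}\subset\Big\{m\in\Z^{\mathsf{A}}\ \Big|\ \sum_u m_uu=0,\ \sum_u m_u\ne0\Big\}
\]
such that Conjecture \ref{conj} holds for every nondegenerate $f=\sum a_ux^u$ with support $\mathsf{A}$ satisfying $\prod_u a_u^{m_u}\ne1$ for all $m\in\mathsf{R}$.
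\item There is a constant $C=C(\Delta,p)$ such that, for every unramified lift $g$, the module $\bV([c]g)$ is weakly admissible for all but at most $C$ elements $c\in\Fb^\times$.
\item If $p\ne2$ and $\lHT\le p-2$, then $\bV(g)$ is weakly admissible for every lift $g\equiv\hat f\bmod p$.
\end{enumerate}
\end{thm}

Thus the conjecture holds on a dense open subset of the space of nondegenerate polynomials with any given support. The possible exceptions over $\F_q$ have proportion $O(1/q)$. There are none if the support lies on a hyperplane missing $0$, because $\mathsf{R}$ is then empty. Part 4 contains Liu's theorem and makes \cite[Remark 4.9]{Liu} quantitative. Our second result shows that the exceptions in part 3 cannot be removed in general, and that the modulus in part 4 is optimal for $p\ge5$.

\begin{thm}\label{thm:counter}
Let $n=2$ and $k=\F_p$.
\begin{enumerate}
\item For $p=2$, there is an unramified lift $g$ such that $\bV(g)$ is not weakly admissible.
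\item For every odd $p$, there is a lift $g\equiv\hat f\bmod p/\pi$ such that $\bV(g)$ is not weakly admissible.
\end{enumerate}
\end{thm}

These are not Teichm\"uller lifts. We do not decide Conjecture \ref{conj} on the locus excluded in Theorem \ref{thm:main}.2.

The idea of the proof is to vary $\tau$ in the family $\tau g$. A failure of weak admissibility gives, in a tensor power, a Frobenius eigenvector whose slope is smaller than its Hodge level. For generic $\tau$ we can differentiate it. Each differentiation lowers both numbers by one, so we arrive at a horizontal subspace with the same defect. Horizontal subspaces can be compared with the cohomology of the hypersurface $y^p-y=g(x)$, where classical $p$-adic Hodge theory excludes the defect. An independence property of Teichm\"uller lifts and a compactness argument then bring us back to finite fields.

Several ingredients are borrowed. The link between $\mathcal{L}_\pi$ and Artin--Schreier covers is classical \cite{Ber}, and our description of the Hodge filtration of the hypersurface follows Batyrev \cite{Bat}. Playing a connection against the slope filtration is a familiar device; compare \cite[\S1.3]{Kis}. Lemma \ref{lem:indep} is of Manin--Mumford type; see \cite{Ser} for related statements. Part 4 of Theorem \ref{thm:main} rests on Liu's estimates.

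Section \ref{s:mod} contains two lemmas on $\Phi$-modules. Section \ref{s:coh} describes the dual of the cohomology and proves Theorem \ref{thm:main}.1. Section \ref{s:AS} treats the hypersurface, and Section \ref{s:wa} completes the proof of Theorem \ref{thm:main}. Section \ref{s:ex} proves Theorem \ref{thm:counter}.

\section{Filtered \texorpdfstring{$\Phi$}{Phi}-modules}\label{s:mod}

A \emph{$\Phi$-module} over a field with an endomorphism $\sigma$ is a finite-dimensional vector space with a $\sigma$-semilinear map $\Phi$ whose image spans it. Every $\Phi$-stable subspace is again a $\Phi$-module. Over $K(k)$ we normalize $\ord p=1$ and $|p|=1/p$, and put $\tN=\ord\det\Phi$. For a filtration indexed by real numbers, $\tH$ is the sum of its jumps with multiplicity. A filtered $\Phi$-module $M$ is \emph{weakly admissible} if $\tH(W)\le\tN(W)$ for all $\Phi$-stable $W\subset M$, with equality for $W=M$. This property is preserved by duals, direct sums and Tate twists. The slopes of a $\Phi$-module over a $\sigma$-stable subfield of $K(k)$ are those of its extension to $K(k)$.

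\begin{lem}\label{lem:hull}
Let $\mathcal{F}\subset L$ be fields with compatible endomorphisms $\sigma$. Let $M$ be a $\Phi$-module over $\mathcal{F}$, and let $W\subset M\otimes L$ be $\Phi$-stable. Then the smallest subspace $N\subset M$ with $W\subset N\otimes L$ is $\Phi$-stable.
\end{lem}
\begin{proof}
Let $N'$ be the span of $\Phi(N)$. As $\Phi(W)$ spans $W$, we have $W\subset N'\otimes L$. Hence $N\subset N'$, and the dimensions are equal.
\end{proof}

\begin{dfn}
A filtered $\Phi$-module has \emph{property} (P) if, for each $h\in\Z$, every $\Phi$-stable subspace of $F^h$ has all its slopes $\ge h$.
\end{dfn}

\begin{lem}\label{lem:diff}
Let $\cE\subset K(k)$ be a closed $\sigma$-stable subfield with a derivation $\partial$. Let $M$ be a filtered $\Phi$-module over $\cE$, with a differential operator $\nabla$ over $\partial$ such that $\nabla\Phi=p\Phi\nabla$ and $\nabla F^h\subset F^{h-1}$. If the condition in {\rm(P)} holds for the subspaces stable under both $\Phi$ and $\nabla$, then $M$ has property {\rm(P)}.
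\end{lem}
\begin{proof}
Otherwise choose $h\in\Z$ and a $\Phi$-stable $N\subset F^h$ having a slope $s<h$, with $s$ as small as possible. The lowest slope of a $\Phi$-module over $\cE$ is realized by an isoclinic submodule \cite[Theorem 14.4.15]{Ked}. So we may assume that $N$ is isoclinic of slope $s$.

The subspace $N'=N+\nabla N$ is $\Phi$-stable and lies in $F^{h-1}$. By hypothesis $N'\ne N$. The surjection $\nabla:N\to N'/N$ is linear and satisfies $\Phi\nabla=p^{-1}\nabla\Phi$. Hence $N'$ has the slope $s-1<h-1$, contradicting the minimality of $s$.
\end{proof}

\section{Exponentially twisted cohomology}\label{s:coh}

We will need large residue fields. Let $K$ be $K(k)$, or a closed $\sigma$-stable subfield containing $\pi$, and let $g$ be a lift with coefficients in $K$. For $u\in\Z^n$ put $w(u)=\inf\{t\ge0\mid u\in t\Delta\}$, which is infinite outside the cone over $\Delta$. Let $\mathrm{M}$ be the set of lattice points of this cone.

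First, $g$ is nondegenerate. For a face $\Gamma\not\ni0$, the polynomials $x_i\partial_ig_\Gamma$ are sections of a line bundle on the projective toric scheme of $\Gamma$ over the valuation ring. Their common zero locus is proper and has empty special fiber, so it is empty. The same argument shows that nondegeneracy is an open condition on the coefficients.

For $b>0$ put $|\sum v_ux^u|_b=\sup|v_u|p^{b|u|}$, where $|u|=\sum|u_i|$. Let $A=K[x_1^{\pm1},\dots,x_n^{\pm1}]$, and let $A^\dagger$ be the ring of series with $|v|_b<\infty$ for some $b>0$. With $D_i=x_i\partial_i+\pi x_i\partial_ig$ and the volume form $dx/x=\bigwedge dx_i/x_i$, the two cohomology groups are
\[
V_{\dR}=A\Big/\sum D_iA,\qquad V_{\rig}=A^\dagger\Big/\sum D_iA^\dagger .
\]

Put $\varphi(\sum v_ux^u)=\sum\sigma(v_u)x^{pu}$ and $\psi(\sum v_ux^u)=\sum v_{pu}x^u$. The $j$-th coefficient of Dwork's series $\theta(t)=\exp(\pi(t-t^p))$ has valuation at least $j(p-1)/p^2$. We give a meaning to $\exp(\pi(g-\varphi g))$ by setting
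\[
E_g=\theta(g)\exp(\pi(g^p-\varphi g)).
\]
This is a unit of $A^\dagger$, and $E_{g+g'}=E_gE_{g'}$ for integral $g,g'$. Since $g^p\equiv\varphi g\bmod\pi$, there is $b_0>0$, depending only on $\Delta$ and $p$, with $|E_g|_b\le1$ for $b\le b_0$. The Frobenius of $V_{\rig}$ is $\phi=E_g^{-1}\varphi$. If $g'\equiv g\bmod\pi$ is another lift, multiplication by $\exp(\pi(g'-g))\in A^\dagger$ identifies $(V_{\rig}(g'),\phi)$ with $(V_{\rig}(g),\phi)$.

We use the normalization of \cite{Liu}, which differs from the geometric one by a Tate twist. We quote the following facts, valid for every $p$.
\begin{itemize}
\item[(F1)] The space $V_{\dR}$ equals $K[\mathrm{M}]/\sum D_iK[\mathrm{M}]$ and has dimension $n!\operatorname{vol}\Delta$. The step $F^{-i}$ of its irregular Hodge filtration is spanned by the $x^u$ with $w(u)\le i$. Its jumps are the negatives of the slopes of the Hodge polygon of Adolphson and Sperber, so they depend only on $\Delta$. See \cite{AS97}, \cite[\S4]{Yu} and \cite[\S3]{Liu}.
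\item[(F2)] If $k$ is finite, then $\dim V_{\rig}=n!\operatorname{vol}\Delta$ and $\tN(V_{\rig})=\tH(V_{\dR})$. See \cite[Theorems 1.1 and 1.2]{Li} and \cite[Theorem 3.17 and Corollary 3.18]{AS93}.
\end{itemize}

\begin{dfn}
Let $\cS(g)$ be the space of linear forms $\xi$ on $V_{\dR}$ such that
\[
\|\xi\|_b=\sup_u|\xi(x^u)|p^{-b|u|}<\infty\quad\text{for all }b>0.
\]
Let $F^h\cS(g)$ consist of the forms which kill all $x^u$ with $w(u)<h$.
\end{dfn}

These forms extend continuously to $A^\dagger$. Define $\xi^\sigma(x^u)=\sigma(\xi(x^u))$ and
\begin{equation}\label{eq:Phi}
(\Phi\xi)(v)=\xi^\sigma(\psi(E_gv)).
\end{equation}
We have $\psi E_gD_i=pD_i^\sigma\psi E_g$ and
\begin{equation}\label{eq:contract}
\|\Phi\xi\|_b\le\|\Phi\xi\|_{b/p}\le\|\xi\|_b\qquad(b\le b_0),
\end{equation}
so $\Phi$ preserves $\cS(g)$. Moreover $(\Phi\xi)(\phi v)=\sigma(\xi(v))$. Thus $\Phi$ preserves linear independence, and $\cS(g)$ is a filtered $\Phi$-module. The next proposition completes the proof of Theorem \ref{thm:main}.1.

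\begin{prop}\label{prop:finite}
Let $k$ be finite and $K=K(k)$. Then $\iota_g$ is bijective and $\cS(g)$ is the dual of $\bV(g)$. There are a finite set $\Lambda\subset\Z^n$ and constants $C_b$, depending only on $\Delta$ and $p$, such that
\begin{equation}\label{eq:uniform}
\|\xi\|_b\le C_b\max_{u\in\Lambda}|\xi(x^u)|\qquad(\xi\in\cS(g),\ b>0).
\end{equation}
\end{prop}
\begin{proof}
Choose a complement $V$ of $\sum D_iA^\dagger$. It is finite-dimensional by (F2). The continuous surjection $(A^\dagger)^n\oplus V\to A^\dagger$ is open, by the open mapping theorem for countable inductive limits of Banach spaces \cite[Proposition 8.8]{Sch}. Hence the projection $A^\dagger\to V$ is continuous. Since $A$ is dense, $\iota_g$ is surjective. It is bijective by (F1) and (F2), and all linear forms on $V_{\dR}$ belong to $\cS(g)$.

The number $t=\tN(\cS(g))$ depends only on $\Delta$. For $b\le b_0$ the map $\Phi$ has norm at most $1$ for $\|\cdot\|_b$. By Cramer's rule in an orthogonal basis, $\Phi^{-1}$ has norm at most $p^t$. So \eqref{eq:contract} gives
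\[
\|\xi\|_{b/p}\le\|\Phi^{-1}\xi\|_b\le p^t\|\xi\|_b .
\]
In particular, the supremum defining $\|\xi\|_{b_0}$ is attained on $\Lambda=\{u\mid(b_0-b_0/p)|u|\le t\}$. Iterating the inequality gives \eqref{eq:uniform}.
\end{proof}

\section{Artin--Schreier hypersurfaces}\label{s:AS}

This section supplies the input from classical $p$-adic Hodge theory. We use it in the following form.
\begin{itemize}
\item[(F3)] Let $k$ be perfect and $K_0=\W(k)[1/p]$. Let $Y$ be the complement of a relative normal crossings divisor in a smooth proper $\W(k)$-scheme. Then specialization identifies $H^n_{\dR}(Y_{K_0})$ with $H^n_{\rig}(Y_k/K_0)$, and this is rational log crystalline cohomology \cite{BC,Shi}. With the Hodge filtration, it is weakly admissible, by the crystalline comparison theorem for such $Y$ \cite{Fa89,Fa02}.
\end{itemize}

\begin{prop}\label{prop:key}
Let $g$ be an unramified lift over an algebraically closed field $k$, and let $h\in\Z$. Let $W\subset\cS(g)$ be a $\Phi$-stable subspace whose elements kill $g^jx^u$ whenever $j\ge0$ and $w(u)<h$. Then all slopes of $W$ are at least $h$.
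\end{prop}

Put $\wp(y)=y^p-y$ and $G=\wp(y)-g(x)$. Let $Y\subset\mathbb{T}^n\times\mathbb{A}^1$ be the hypersurface $G=0$ over $\W(k)$.

\begin{lem}\label{lem:Y}
The scheme $Y$ is as in {\rm(F3)}. The image of $F^{n+1-h}H^n_{\dR}(Y_{K_0})$ in rigid cohomology lies in the span of the forms $x^u\rho(y)\,dx/x$ with $w(u)<h$ and $\rho\in K_0[y,1/\wp'(y)]$.
\end{lem}
\begin{proof}
The algebra $k[\mathrm{M}]/(x_i\partial_if)_i$ is finite-dimensional by nondegeneracy \cite{Kou}. Choose $\beta\in\W(k)$ such that $\wp(\bar\beta)-f$ is a unit in it. Then $\wp(\bar\beta)$ is not a critical value of $f_\Gamma$ for any face $\Gamma\ni0$, including $\Delta$. Indeed, a critical point defines a character of this algebra which vanishes on the monomials outside the cone over $\Gamma$.

Put $z=y-\beta$. In the coordinates $(x,z)$, the polynomial $G$ is supported in the pyramid $\Delta'$ with base $\Delta\times0$ and apex $(0,p)$. Its reduction is $z^p-z+\wp(\bar\beta)-f$. The face polynomials of this reduction are $z^p$ and
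\[
-f_\Gamma,\quad z^p-f_\Gamma\quad(0\notin\Gamma),\qquad
\wp(\bar\beta)-f_\Gamma,\quad z^p-z+\wp(\bar\beta)-f_\Gamma\quad(0\in\Gamma).
\]
None has a singular zero on the torus.

Take a smooth projective toric scheme $X$ over $\W(k)$ whose fan refines the normal fan of $\Delta'$. It contains $\mathbb{T}^n\times\mathbb{A}^1$; let $B$ be the complement. Let $H$ and $Z$ be the closures of $z=0$ and of $Y$. By the above and properness, $Z$ is smooth and $B+H+Z$ has relative normal crossings. This proves the first assertion.

The second is trivial for $h\le0$, so let $h\ge1$ and work over $K_0$. Put $X^\circ=X\setminus(B\cup Z)$ and $a=n+2-h$. The residue $H^{n+1}_{\dR}(X^\circ)\to H^n_{\dR}(Y)(-1)$ is surjective, as $H^{n+2}(\mathbb{T}^n\times\mathbb{A}^1)=0$. By strictness it maps $F^a$ onto $F^{a-1}H^n_{\dR}(Y)$. The complex $\Omega^{\ge a}_X(\log(B+Z))$ is contained in the complex with terms
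\[
\Omega^j_X(\log B)((j-a+1)Z),\qquad j\ge a.
\]
These terms have no higher cohomology. Indeed, $\Omega^1_X(\log B)\cong\cO^n\oplus\cO(-H)$. The globally generated sheaves $\cO_X(iZ)$ and $\cO_H(iZ)$, for $i\ge1$, are acyclic by Demazure vanishing. Restriction from the first to the second is surjective on sections, by their description in terms of lattice points.

Consequently $F^aH^{n+1}_{\dR}(X^\circ)$ is represented by sections of $\Omega_X^{n+1}(\log B)(hZ)$. These are spanned by the forms
\[
x^uz^{i-1}G^{-h}\,dy\wedge dx/x,\qquad i\ge1,\quad w(u)+i/p\le h.
\]
In particular $w(u)<h$. The map to rigid cohomology factors through the open set $\wp'(y)\ne0$, since $\wp'\equiv-1\bmod p$. On that open set, integration by parts in $y$ replaces $x^u\rho\,G^{-j}$ by $(j-1)^{-1}x^u(\rho/\wp')'G^{1-j}$ for $j>1$. For $j=1$ the residue is $x^u(\rho/\wp')\,dx/x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
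Over $K=K(k)$, the ring of overconvergent functions on $Y$ is $A^\dagger[y]/(G)$. It is finite \'etale over $A^\dagger$, and $\varphi$ extends to a Frobenius lift commuting with the trace. The unit $\theta(y)$ has logarithmic differential $-\pi\,dg$. Since $\varphi y\equiv y^p\bmod p$, we also have
\[
E_g=\frac{E_{y^p}}{E_y}
=\frac{\theta(y^p)}{\theta(y)}\exp\big(\pi(\wp(y^p)-\wp(\varphi y))\big)
=\frac{\varphi(\theta(y))}{\theta(y)}.
\]
Therefore $v\,dx/x\mapsto\Tr(\theta(y)v)$ defines a map
\[
\pr:H^n_{\rig}(Y_k/K)\longrightarrow V_{\rig},\qquad \pr\circ\varphi^*=p^n\phi\circ\pr .
\]
It is surjective, because it sends $\theta(y)^{-1}v\,dx/x$ to $pv$ for $v\in A^\dagger$.

Let $M_Y=H^n_{\dR}(Y_{K_0})^\vee(-n)$, so that $F^hM_Y$ is the annihilator of $F^{n+1-h}$. The transpose of $\pr$ embeds $\cS(g)$ in $M_Y\otimes K$, compatibly with Frobenius. For $\rho$ as in Lemma \ref{lem:Y}, the function $\Tr(\theta(y)\rho(y))$ is an overconvergent power series in $g$. This holds because our cover is pulled back from the cover $t=\wp(y)$ of the line. By continuity, $W$ kills $x^u\Tr(\theta(y)\rho(y))$ for $w(u)<h$. So $W$ lands in $F^hM_Y\otimes K$.

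Over $K_0$, the filtered $\Phi$-module $M_Y\otimes K$ is a direct sum of $p-1$ copies of $M_Y$. It is weakly admissible by (F3). The inequality $\tH\le\tN$ for the part of $W$ of lowest slope shows that this slope is at least $h$.
\end{proof}

\section{Weak admissibility}\label{s:wa}

We first establish (P) for sufficiently general lifts over an algebraically closed field $\Omega$ of characteristic $p$. Put $L=K(\Omega)$.

\begin{prop}\label{prop:generic}
Let $g'$ be an unramified lift over a perfect subfield $k_0\subset\Omega$. Let $c\in\Omega$ be transcendental over $k_0$. Then $\cS([c]g')$, formed over $L$, has property {\rm(P)}.
\end{prop}
\begin{proof}
Put $\tau=[c]$ and $g=\tau g'$. The closure $\cE$ of $K(k_0)(\tau)$ in $L$ is its completion for the Gauss norm. It carries the continuous derivation $\partial=\tau\,d/d\tau$, and $\partial\sigma=p\sigma\partial$.

Let $M$ be $\cS(g)$ formed over $\cE$. We claim that $M\otimes L$ is $\cS(g)$ formed over $L$. Write an element of the latter as $\xi=\sum l_i\xi_i$, with $\xi_i$ linear forms on $V_{\dR}$ over $\cE$ and $l_i\in L$ linearly independent over $\cE$. By the Hahn--Banach theorem, $\xi_i$ is the composite of $\xi$ with a bounded linear form $L\to\cE$. So $\xi_i\in M$, as claimed. By Lemma \ref{lem:hull}, it now suffices to prove (P) for $M$.

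The operator $\partial+\pi g$ commutes with the $D_i$. Hence
\[
(\nabla\xi)(v)=\partial(\xi(v))-\xi(\partial v+\pi gv)
\]
defines a differential operator on $M$, with $\nabla F^h\subset F^{h-1}$. From \eqref{eq:Phi} and $\partial E_g=\pi(g-p\varphi g)E_g$ we get $\nabla\Phi=p\Phi\nabla$.

Let $N\subset F^hM$ be stable under $\Phi$ and $\nabla$. Taking $v=g'^jx^u$ above, we see by induction on $j$ that $N$ kills $g^jx^u$ for all $j\ge0$ and $w(u)<h$. Proposition \ref{prop:key} shows that $N\otimes L$ has slopes at least $h$. We conclude by Lemma \ref{lem:diff}.
\end{proof}

For Teichm\"uller lifts, transcendence can be weakened to multiplicative independence.

\begin{lem}\label{lem:indep}
Let $k\subset\Omega$ be finite, and let $c_1,\dots,c_d\in\Omega^\times$ be multiplicatively independent. Let $P\in\W(k)[T_1,\dots,T_d]$ satisfy $\bar P(c)\ne0$. Then the map
\[
\cA=K(k)\langle T_1^{\pm1},\dots,T_d^{\pm1},1/P\rangle\longrightarrow L,\qquad T_i\mapsto[c_i],
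\]
is injective.
\end{lem}
\begin{proof}
Let $\cA_0$ be the $p$-adic completion of $\W(k)[T^{\pm1},1/P]$, and let $\kappa=k(c_1,\dots,c_d)$. It suffices to show that $\cA_0\to\W(\kappa)$ is injective. We use the de Rham--Witt module $\W\Omega^1_\kappa$ and its operators $\mathrm{F}$ and $\mathrm{V}$. The maps $p$ and $\mathrm{V}$ are injective on it, and $d\log$ embeds $\kappa^\times/\kappa^{\times p^j}$ in $\W_j\Omega^1_\kappa$ \cite[I.3.5, I.3.23.2]{Ill}. We claim that the forms $\omega_i=d\log[c_i]$, which are fixed by $\mathrm{F}$, are linearly independent over $\W(\kappa)$.

They are independent over $\Z_p$, since $\kappa^\times$ modulo torsion is a free abelian group. Suppose that $\sum b_i\omega_i=0$ is a shortest nontrivial relation, with $b_1\ne0$. Applying $\mathrm{F}$ and eliminating $\omega_1$, we find that each $b_i/b_1\in\W(\Omega)[1/p]$ is fixed by $\sigma$. So it lies in $\Q_p$. Hence $b_1\omega=0$ for a nonzero $\Z_p$-combination $\omega$ of the $\omega_i$. Write $b_1=\mathrm{V}^j(e)$ with $e$ a unit. Then $0=b_1\omega=\mathrm{V}^j(e\omega)$, so $\omega=0$. This contradiction proves the claim.

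If $a\in\cA_0$ vanishes at $[c]$, then $\sum(T_i\partial_{T_i}a)([c])\,\omega_i=0$. So the kernel is stable under all partial derivatives. It generates a proper differential ideal in the smooth affinoid domain $\cA_0[1/p]$. Such an ideal is zero, by Taylor expansion at a point of its zero locus.
\end{proof}

\begin{prop}\label{prop:teich}
Let $f$ be nondegenerate over $\Omega$. Suppose that the group generated by its nonzero coefficients has a homomorphism to $\Z$ sending each of them to $1$. Then $\cS(\hat f)$ has property {\rm(P)}.
\end{prop}
\begin{proof}
Choose a basis $c_1,\dots,c_d$ of this group modulo torsion, with $c_1\mapsto1$ and $c_i\mapsto0$ for $i>1$. Then $\hat f$ is the value at $T=[c]$ of a family
\[
g_T=T_1\sum_u[\zeta_u]T_2^{e_{u2}}\cdots T_d^{e_{ud}}x^u,
\]
with all $\zeta_u$ in a finite field $k$. Choose $P$ with $\bar P(c)\ne0$ such that the reduction of $g_T$ is nondegenerate wherever $\bar P\ne0$. Let $\cA$ be as in Lemma \ref{lem:indep}, with its Gauss norm and its Frobenius $T_i\mapsto T_i^p$.

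The $\cA$-module $\cA[x^{\pm1}]/\sum D_i\cA[x^{\pm1}]$ is finitely generated. Indeed, let $l=(l_i)$ be an integral linear form which is nonnegative on $\Delta$. Then $\sum l_iD_ix^u$ equals $l(u)x^u$ plus terms $x^{u+v}$ with $v\in\Delta$ and $l(v)>0$. These relations reduce every monomial to the cone. Within the cone, the graded ring for $w$ modulo the leading forms of the $x_i\partial_ig_T$ is finite over $\cA$, since $g_T$ is nondegenerate at every maximal ideal.

Let $M$ be the $\cA$-dual of this module. The Gauss norm is the supremum over the points $[t]$ with $t\in(\Fb^\times)^d$ and $\bar P(t)\ne0$. Applying Proposition \ref{prop:finite} at these points shows that \eqref{eq:uniform} holds for every $\xi\in M$. So \eqref{eq:Phi} defines $\Phi$ on $M$.

We have two embeddings of $\cA$ compatible with Frobenius. The first, $i_c:T\mapsto[c]$, does not increase norms. The second, $i_\eta:T\mapsto[\eta]$ with $\eta_1,\dots,\eta_d$ algebraically independent in some algebraically closed field, is isometric. Along these, $M$ extends to $\cS(\hat f)$ and $\cS(g_{[\eta]})$. The latter has property (P), by Proposition \ref{prop:generic} applied to $\eta_1$.

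Let $W\subset F^h\cS(\hat f)$ be $\Phi$-stable. Lemma \ref{lem:hull} gives a $\Phi$-stable subspace $N\subset F^h(M\otimes\operatorname{Frac}\cA)$ whose extension along $i_c$ contains $W$. Its extension along $i_\eta$ has slopes at least $h$. Hence, for $\xi\in N\cap M$ and $u\in\Z^n$, the sequence $p^{-jh}(\Phi^j\xi)(x^u)$ is bounded in $\cA$. It stays bounded under $i_c$. As $N\cap M$ spans $N$, the slopes of $W$ are at least $h$.
\end{proof}

We now return to finite fields. Fix a nonprincipal ultrafilter on $\N$, and let $\Omega$ be the corresponding ultrapower of $\Fb$. It is algebraically closed. The quotient map $\Fb^{\N}\to\Omega$ induces a ring homomorphism
\[
O(\Fb)^{\N}=\W(\Fb^{\N})[\pi]\longrightarrow O(\Omega),
\]
which we call the \emph{limit}. It commutes with $\sigma$, with Teichm\"uller lifts and with taking absolute values along the ultrafilter. It extends to bounded sequences in $K(\Fb)$. A sequence of lifts with polytope $\Delta$ has a limit, which is again a lift because nondegeneracy is a first-order condition.

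Write $g^{\oplus r}=g(x^{(1)})+\dots+g(x^{(r)})$, in $rn$ variables. This is a lift. Indeed, the faces of its polytope not containing $0$ are joins of such faces of $\Delta$. Its weight function is $\sum w(u^{(j)})$.

\begin{lem}\label{lem:limit}
Let $g_i$ be lifts over finite fields, with polytope $\Delta$ and limit $g_\infty$. If no $\bV(g_i)$ is weakly admissible, then $\cS(g_\infty^{\oplus r})$ fails {\rm(P)} for some $r$.
\end{lem}
\begin{proof}
By (F2) and duality, there are $\Phi$-stable $W_i\subset\cS(g_i)$ with $\tH(W_i)>\tN(W_i)$. Let $e$ be a common denominator of the finite values of $w$. Antisymmetrize the tensor product of a basis of $W_i$ adapted to the filtration, and take the $e$-th tensor power. This gives
\[
0\ne\xi_i\in F^{h_i}\cS(g_i^{\oplus r_i}),\qquad\Phi\xi_i=\lambda_i\xi_i,\qquad 0\le\ord\lambda_i<h_i,
\]
where $r_i=e\dim W_i$ and $h_i=e\,\tH(W_i)\in\Z$. The lower bound on $\ord\lambda_i$ comes from \eqref{eq:contract}. The triple $(r_i,h_i,\ord\lambda_i)$ takes finitely many values, so we may assume that it is a constant $(r,h,s)$.

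Apply \eqref{eq:uniform} to $g_i^{\oplus r}$, and scale $\xi_i$ so that $\max_{u\in\Lambda}|\xi_i(x^u)|=1$. The limits of the values $\xi_i(x^u)$ define a nonzero $\xi\in F^h\cS(g_\infty^{\oplus r})$. The series \eqref{eq:Phi} converge uniformly in $i$. Hence $\Phi\xi=\lambda\xi$ with $\ord\lambda=s<h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}.2]
Enumerate the vectors $m^{(1)},m^{(2)},\dots$ of $\Z^{\mathsf{A}}$ with $\sum m_u\ne0$. Suppose that no finite set $\mathsf{R}$ works. Then for each $i$ there is a counterexample $f_i$ whose coefficients satisfy $a^{m^{(j)}}\ne1$ for those $j\le i$ with $\sum m_u^{(j)}u=0$. Replace $f_i(x)$ by $f_i(tx)$ for a general $t\in(\Fb^\times)^n$. It remains a counterexample, and now $a^{m^{(j)}}\ne1$ for all $j\le i$.

Every multiplicative relation among the coefficients of the limit $f_\infty$ then has $\sum m_u=0$. So Proposition \ref{prop:teich} applies to all $f_\infty^{\oplus r}$. This contradicts Lemma \ref{lem:limit}.
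\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}.3]
Suppose that for each $i$ there are an unramified lift $g_i$ and a set $\Sigma_i$ of $i$ exceptional scalars. The limit $g_\infty$ is defined over $\W(k_0)$ for a countable algebraically closed $k_0\subset\Omega$. The ultraproduct of the $\Sigma_i$ is uncountable, so it contains an element $c=(c_i)$ outside $k_0$. The limit of the $[c_i]g_i$ is $[c]g_\infty$. Proposition \ref{prop:generic} applies to all $[c]g_\infty^{\oplus r}$, contradicting Lemma \ref{lem:limit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}.4]
For series supported in $\mathrm{M}$ and $j=0,1$, put
\[
N_j\Big(\sum v_ux^u\Big)=\sup_u|v_u|\,p^{(j+\frac1{p-1})w(u)}.
\]
Let $\widetilde F$ be the Artin--Hasse potential of \cite[\S3]{Liu}, with operators $\widetilde D_i$ and Frobenius $\tilde\phi$. Let $V$ be the span of a monomial basis of Adolphson and Sperber. It is a complement of $\sum\widetilde D_iA^\dagger$, and $N_0\le N_1\le p^{\lHT}N_0$ on it. We use three known estimates \cite[Proposition 3.10, Corollary 3.11, proof of Theorem 4.5, Lemma 4.8]{Liu}:
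\begin{itemize}
\item the projection $\rho:A^\dagger\to V$ increases neither $N_0$ nor $N_1$;
\item $N_0(\exp(\widetilde F-\varphi\widetilde F))\le1$, so that $N_1(\tilde\phi^{-1}v)\le N_0(v)$ on $V$;
\item $N_0(\exp(\pi\hat f-\widetilde F)-1)\le p^{-(p-2)}$.
\end{itemize}
Multiplication by $R=\exp(\pi g-\widetilde F)$ carries $D_i$ and $\phi$ to $\widetilde D_i$ and $\tilde\phi$. Put $R'=\sum_{i<p}\pi^i(g-\hat f)^i/i!$. As $g\equiv\hat f\bmod p$, and $\ord(p^i/i!)\ge p-1$ for $i\ge p$, we get
\[
N_1(R')\le1,\qquad N_0(R-R')\le p^{-(p-2)},\qquad N_0(R-1)<1.
\]
Thus $v\mapsto\rho(Rv)$ is an $N_0$-isometry of $V$. Since $\lHT\le p-2$, it does not increase $N_1$. Its determinant is a unit, so it is an $N_1$-isometry too. Therefore $V$ also represents $\bV(g)$, and $N_1(\phi^{-1}v)\le N_0(v)$.

For the dual norms this reads $N_0^*(\Phi\xi)\le N_1^*(\xi)$, and the same holds on the exterior powers of $\cS(g)$. Let $\xi$ span $\det W$, for a $\Phi$-stable $W\subset\cS(g)$. Its monomial coordinates of total weight less than $\tH(W)$ vanish. Hence
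\[
p^{-\tN(W)}N_0^*(\xi)=N_0^*(\Phi\xi)\le N_1^*(\xi)\le p^{-\tH(W)}N_0^*(\xi).
\]
Together with (F2), this proves weak admissibility.
\end{proof}

\section{Examples and questions}\label{s:ex}

We now prove Theorem \ref{thm:counter}. We construct Frobenius eigenvectors that are close to the forms extracting one Taylor coefficient. This turns the failure of weak admissibility into a system of polynomial equations.

Let $k=\F_p$, so that $\sigma$ is the identity, and write $\bx=(x,y)$. Let $Q\in\Z_p[\pi][x]$ be monic of degree $d\ge2$, with separable reduction and unit constant term. Then $g=x+yQ(x)$ is a lift. Its polygon has vertices $(0,0)$, $(1,0)$, $(d,1)$, $(0,1)$, and on the positive quadrant
\[
w(a,b)=\max\{b,\ a-(d-1)b\}.
\]
For $q=p^r$, the polynomial $g^{(r)}(X,Y)=g(X^{q-1},Y^{q-1})$ is also a lift. We write its monomials as $\bx^\alpha$ with $\alpha\in\frac1{q-1}\Z^2$. The weight of $\bx^\alpha$ is $w(\alpha)$.

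Fix $\nu=(e,1)$ with $0\le e<p^2$. Let $\alpha_j\in[0,1)^2$ be the fractional part of $p^j\nu/(q-1)$. Let $c_j(Q)$ be the coefficient of $\bx^{p^j\nu}$ in $\exp(\pi g)$. Put $\varepsilon_i=\pi^i/i!$; its valuation is the sum of the base $p$ digits of $i$, divided by $p-1$. We have
\begin{equation}\label{eq:cj}
c_j(Q)=\varepsilon_m\cdot\big(\text{coefficient of $x^{em}$ in }\exp(\pi x)Q(x)^m\big),\qquad m=p^j.
\end{equation}

\begin{lem}\label{lem:cycle}
Fix $Q_0$ as above. Then $\lambda=\lim_jc_j(Q_0)$ exists. Suppose that $\lambda\ne0$. For all large $r$ and all $Q\equiv Q_0\bmod p$, there is a $\Phi$-stable $W\subset\cS(g^{(r)})$ with a basis $\xi_0,\dots,\xi_{r-1}$ such that:
\begin{enumerate}
\item $\tN(W)=\ord\lambda$;
\item on the positive quadrant, $\xi_j$ is supported in $\alpha_j+\Z_{\ge0}^2$;
\item for fixed $j$, the value $\xi_j(\bx^{\alpha_j})$ is a restricted power series in the coefficients of $(Q-Q_0)/p$, and it tends to $c_j(Q)$ in the Gauss norm as $r\to\infty$.
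\end{enumerate}
\end{lem}
\begin{proof}
Put $g_0=x+yQ_0$. Let $\cB$ be the completion of $K[x,y]$ for $|\cdot|_b$, with $b$ small. Let $U=\psi\circ E_{g_0}$, which formally equals $\exp(-\pi g_0)\circ\psi\circ\exp(\pi g_0)$. On $\cB$ it preserves constant terms. On series without constant term it has norm at most $p^{-(p-1)b}<1$. So $U^j$ converges in operator norm to $v\mapsto v(0)v_\infty$, where $v_\infty=\lim U^j1$.

Since $e<p^2$, the map $v\mapsto U^2(\bx^{-\nu}v)$ is a bounded endomorphism of $\cB$. Hence the operators $U_r:v\mapsto U^r(\bx^{-\nu}v)$ converge in norm to $v\mapsto\mu(v)v_\infty$, where $\mu(v)$ is the coefficient of $\bx^\nu$ in $\exp(\pi g_0)v$. Note that
\begin{equation}\label{eq:mu}
\mu\big(U^j\exp(\pi(g-g_0))\big)=c_j(Q).
\end{equation}
In particular $\lambda$ exists and equals $\mu(v_\infty)$.

Consider the map $\mu'\mapsto\lambda\,(\mu'\circ U_r)/\mu'(U_rv_\infty)$ on a small ball around $\mu$ in the hyperplane $\mu'(v_\infty)=\lambda$ of the continuous dual of $\cB$. For the limit operator it is constant with value $\mu$. For large $r$ it is therefore a contraction. Its fixed point $\mu_r$ satisfies
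\[
\mu_r\circ U_r=\lambda_r\mu_r,\qquad\mu_r\to\mu,\qquad\lambda_r\to\lambda.
\]

For large $r$ we have $q\alpha_0=\alpha_0+\nu$. So the operators $D_i'=D_i+\alpha_{0,i}$ satisfy $U_rD_i'=qD_i'U_r$. If $\mu_r\circ D_i'$ were nonzero, it would be an eigenvector of the transpose of $U_r$ with eigenvalue $\lambda_r/q$. This is impossible for large $r$, as the $U_r$ are uniformly bounded.

Define a form $\xi$ on $K[X,Y]$ by $\xi(\bx^{\alpha_0}v)=\mu_r(v)$ for $v\in K[x,y]$, and by zero on the other monomials. It kills the images of the twisted derivations. By (F1) and Proposition \ref{prop:finite}, it defines an element of $\cS(g_0^{(r)})$. By \eqref{eq:Phi} we have $\Phi^r\xi=\lambda_r\xi$. On the quadrant, $\Phi^j\xi$ is supported in $\alpha_j+\Z_{\ge0}^2$. These sets are disjoint for $0\le j<r$.

Finally, transport $\Phi^j\xi$ to $\cS(g^{(r)})$ by putting $\xi_j(v)=(\Phi^j\xi)(\exp(\pi(g-g_0))v)$. This gives assertions 1 and 2. For fixed $j$ and large $r$ we have $\alpha_j=p^j\alpha_0$, and so
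\[
\xi_j(\bx^{\alpha_j})=\mu_r\big(U^j\exp(\pi(g-g_0))\big).
\]
Assertion 3 follows from \eqref{eq:mu}.
\end{proof}

\begin{eg}[Proof of Theorem \ref{thm:counter}.1]\label{eg:two}
Let $p=2$, so that $\pi=-2$. Take
\[
\nu=(3,1),\qquad Q=x^2+sx+t,\qquad Q_0=x^2+3x+3.
\]
By \eqref{eq:cj},
\[
\frac{c_0}{\varepsilon_1}=-2+2s-\frac43t,\qquad
\frac{c_1}{\varepsilon_2}=2-\frac83s+\frac23(s^2+2t)-\frac8{15}st+\frac4{45}t^2 .
\]
Both vanish at $(s,t)=(3,3)$, and their Jacobian determinant there is $8/45\ne0$.

Next we compute $\ord\lambda$. For $m=2^j\ge4$ we have $Q_0^m\equiv Q_0(x^{m/2})^2\bmod4$, while $Q_0^2\equiv x^4+2x^3+3x^2+2x+1\bmod4$. All $\varepsilon_i$ with $i>0$ are even. Therefore
\[
c_j(Q_0)/\varepsilon_m\equiv\varepsilon_m+2\varepsilon_{3m/2}+3\varepsilon_{2m}+2\varepsilon_{5m/2}+\varepsilon_{3m}\pmod 8.
\]
The second and fourth terms are divisible by $8$. So is the sum of the first and third, since $\varepsilon_m/\varepsilon_{2m}=1\cdot3\cdots(2m-1)\equiv1\bmod4$. The last term has valuation $2$, and $\ord\varepsilon_m=1$. Hence $\ord\lambda=3$.

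By Lemma \ref{lem:cycle} and Hensel's lemma, for every large $r$ there is $(s,t)\in\Z_2^2$ near $(3,3)$ with
\[
\xi_0(\bx^{\alpha_0})=\xi_1(\bx^{\alpha_1})=0.
\]
For $j\le r-2$, the point $\alpha_j=2^j(3,1)/(q-1)$ has weight $2^{j+1}/(q-1)<1$. All other points of $\alpha_j+\Z_{\ge0}^2$ have weight at least $1$. All points of $\alpha_{r-1}+\Z_{\ge0}^2$ have weight at least $q/(2q-2)$. Thus $\xi_0,\xi_1\in F^1$, and for large $r$
\[
\tH(W)\ge2+\sum_{j=2}^{r-2}\frac{2^{j+1}}{q-1}+\frac{q}{2q-2}=2+\frac{3q-16}{2q-2}>3=\tN(W).
\]
So $g^{(r)}$ is a lift over $\Z_2$ whose cohomology is not weakly admissible.\qed
\end{eg}

\begin{eg}[Proof of Theorem \ref{thm:counter}.2]
Let $p$ be odd. Take $\nu=(p-2,1)$ and $Q=x^{p-1}+sx^{p-2}+1$. Then $c_0=\pi(s+\varepsilon_{p-2})$. Let $Q_0$ correspond to its simple zero $s=-\varepsilon_{p-2}$.

For $m=p^j\ge p$ we have $Q_0^m\equiv(x^{p-1}+1)^m\equiv x^{(p-1)m}+1\bmod p$. So $c_j(Q_0)/\varepsilon_m\equiv\varepsilon_{(p-2)m}\bmod p$, and $\ord\lambda=1$.

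For large $r$, Lemma \ref{lem:cycle} and Hensel's lemma give $s\equiv-\varepsilon_{p-2}\bmod p$ with $\xi_0(\bx^{\alpha_0})=0$. All other points of $\alpha_0+\Z_{\ge0}^2$ have weight at least $1$. All points of $\alpha_j+\Z_{\ge0}^2$ have weight at least $p^j/(q-1)$. Hence
\[
\tH(W)\ge1+\sum_{j=1}^{r-1}\frac{p^j}{q-1}>1=\tN(W).
\]
The Teichm\"uller lift corresponds to $s=0$, and our $s$ is divisible by $\pi^{p-2}=-p/\pi$. Since $\lHT\le n=2$, this example lies in the range of Theorem \ref{thm:main}.4 when $p\ge5$.\qed
\end{eg}

Two questions remain. The first is whether $\mathsf{R}$ in Theorem \ref{thm:main}.2 can always be taken empty, which is Conjecture \ref{conj}. By Example \ref{eg:two}, a proof covering $p=2$ must distinguish the Teichm\"uller lift from the other unramified lifts. The second is whether an unramified lift can fail to be weakly admissible for odd $p$. By Theorem \ref{thm:main}.4, this would require $\lHT>p-2$.

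\end{document}
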